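\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of Fourier decay estimates for real analytic hypersurfaces and indicator functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Greenblatt's estimates for Fourier transforms of real analytic hypersurface measures and of indicator functions of domains with real analytic boundary, including the logarithmic factors and the sharpness statements. Uniformity in the direction of the frequency comes from one pointwise inequality: a real analytic function is dominated by finitely many derivatives $(y\partial_y)^\alpha$ of any small perturbation of it from a fixed finite-dimensional space. The inequality is checked on curves, where it is linear algebra. His lattice point and sublevel set stability estimates follow as well.
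\end{abstract}

\section{Background and Statements of Results}

\subsection{Preliminaries}

Throughout, $n\geq 1$ and $D\subset\R^{n+1}$ is a bounded open set which near each boundary point is the region on one side of a real analytic graph. We write $\mu$ for surface measure on $\partial D$ and $B_r$ for the open ball of radius $r$ about the origin of $\R^n$.

Given $x_0\in\partial D$, a rigid motion takes $x_0$ to the origin and makes $\partial D$ locally the graph of a real analytic $f$ with $f(0)=0$ and $\nabla f(0)=0$. This $f$ is not identically zero, since otherwise $\partial D$ would contain a hyperplane by analytic continuation. As is well known ([AGuV], Chapter 7), there are a number $g_{x_0}>0$ and an integer $0\leq k_{x_0}\leq n-1$ such that for every small $r>0$, with some $c_r>0$,
\[\vol\{x\in B_r: |f(x)|<\epsilon\}=(c_r+o(1))\,\epsilon^{g_{x_0}}|\ln\epsilon|^{k_{x_0}}\qquad(\epsilon\to0).\tag{1.1}\]
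Put $g=\inf_{x\in\partial D}g_x$. When the infimum is attained, put $k=\max\{k_x: g_x=g\}$.

The four theorems below are due to Greenblatt [G1], and we keep his numbering. The central one is Theorem 1.3. Our contribution is the proof, which uses no result of [G1].

\subsection{Lattice point discrepancy}

Let $N(s)$ count the points of $\mathbb{Z}^{n+1}$ in the closure of $sD$.

\begin{theorem}
Let $D=\{r\omega:\omega\in S^n,\ 0\leq r<H(\omega)\}$ with $H$ positive and real analytic. Then as $s\to\infty$ the discrepancy $N(s)-s^{n+1}\vol(D)$ is
\begin{enumerate}
\item $O(s^{n-\frac{g}{n+1-g}})$ if $g<\frac1{n+1}$ and $k=0$;
\item $O(s^{n-\frac{g}{n+1-g}+\epsilon})$ for every $\epsilon>0$ if $g\leq\frac1{n+1}$;
\item $O(s^{n-\frac1{n^2+2n}})$ if $g>\frac1{n+1}$.
\end{enumerate}
\end{theorem}

The passage from Fourier decay to such bounds is classical. Hlawka [Hl] used it for convex bodies of nonvanishing curvature, and [G1] surveys the later history.

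\subsection{Fourier transforms of indicator functions}

\begin{theorem}
If $g\leq\frac1{n+1}$, the infimum defining $g$ is attained. The following hold, where $|\xi|>2$ and $C$ depends only on $D$.
\begin{enumerate}
\item If $g<\frac1{n+1}$, then $|\widehat{\chi_D}(\xi)|\leq C|\xi|^{-1-g}(\ln|\xi|)^k$.
\item If $g=\frac1{n+1}$, then $|\widehat{\chi_D}(\xi)|\leq C|\xi|^{-1-g}(\ln|\xi|)^{k+1}$.
\item If $g>\frac1{n+1}$, then $|\widehat{\chi_D}(\xi)|\leq C|\xi|^{-1-\frac1{n+1}}$.
\item If $g<1$ and $h>g$, then $\widehat{\chi_D}(\xi)$ is not $O(|\xi|^{-1-h})$.
\end{enumerate}
\end{theorem}

Earlier results, for convex sets, include those of Randol [R] and Svensson [Sv].

\subsection{Fourier transforms of hypersurface measures}

\begin{theorem}
Each $x_0\in\partial D$ has a neighborhood $\mathcal N$ in $\R^{n+1}$ such that the following hold for every $\phi\in C_c^\infty(\mathcal N)$, where $|\xi|>2$ and $C$ depends only on $D$ and $\phi$.
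\begin{enumerate}
\item If $g_{x_0}<\frac1{n+1}$, then $|\widehat{\phi\mu}(\xi)|\leq C|\xi|^{-g_{x_0}}(\ln|\xi|)^{k_{x_0}}$.
\item If $g_{x_0}=\frac1{n+1}$, then $|\widehat{\phi\mu}(\xi)|\leq C|\xi|^{-g_{x_0}}(\ln|\xi|)^{k_{x_0}+1}$.
\item If $g_{x_0}>\frac1{n+1}$, then $|\widehat{\phi\mu}(\xi)|\leq C|\xi|^{-\frac1{n+1}}$.
\item If $g_{x_0}<1$, $h>g_{x_0}$, $\phi\geq0$ and $\phi(x_0)>0$, then $\widehat{\phi\mu}(\xi)$ is not $O(|\xi|^{-h})$.
\end{enumerate}
\end{theorem}

Stronger results are known for $n=2$ [Ka] and for convex surfaces [BrNaW] [G3], and a weighted version for $n=2$ appears in [G4]. The stationary set method [BaGuZhZo] bounds an oscillatory integral by sublevel set measures of its own phase. The difficulty in Theorem 1.3 is a different one: the phase is $f(x)+\eta\cdot x$, and the bound has to be in terms of $f$ alone, uniformly in $\eta$.

In [G1] this is handled by an inductive covering of the sphere of directions by sets attached to orthonormal frames. For each frame, the $n+1$ components of the phase and their differences are resolved simultaneously. A second blow-up and a recentering then produce one variable that orders the resulting monomials, and the terms of the phase are sorted into dominant and negligible ones.

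None of these steps is needed here. We resolve only $f$, once, and the perturbation is never monomialized. It is handled by the following inequality (Lemma 2.1), in which $X_i=y_i\partial_{y_i}$. If $F,s_1,\dots,s_m$ are real analytic and vanish at the origin, then for small $y$ and $\eta$,
\[|F(y)|\leq C\sum_{1\leq|\alpha|\leq m+1}\big|X^\alpha(F+\eta_1s_1+\dots+\eta_ms_m)(y)\big|.\tag{1.2}\]
The model is the one-variable identity $(X^2-X)(y^a+\eta y)=a(a-1)y^a$.

From [G1] we keep the plan of applying Van der Corput's lemma in resolved coordinates to reach the integral of $\min(1,|\lambda f|^{-1/(n+1)})$, and the use of a Vandermonde matrix. The case $m=0$ of (1.2) is a known form of the Bochnak--\L ojasiewicz inequality [BoL]. Testing such inequalities on curves is the usual criterion for integral dependence [LeT] [Gaf]. We have not seen (1.2) stated for $m\geq1$.

\subsection{Stability of integrals}

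\begin{theorem}
Let $q\not\equiv0$ and $s_1,\dots,s_m$ be real analytic near $0\in\R^n$ and vanish at $0$. Let $(h,l)$ be the pair of exponents in $(1.1)$ for $q$ in place of $f$, and suppose $mh<1$. Then there are $r_1,\delta,C>0$ such that for $|\eta|\leq\delta$ and $0<\epsilon<\frac12$,
\[\vol\{x\in B_{r_1}:|q(x)+\eta\cdot s(x)|<\epsilon\}\leq C\epsilon^h|\ln\epsilon|^l.\]
In particular, for each $0<t<h$ the integrals $\int_{B_{r_1}}|q+\eta\cdot s|^{-t}$ are bounded uniformly in $|\eta|\leq\delta$.
\end{theorem}

An explicit example in [G1], which we do not repeat, shows that the conclusion can fail when $mh>1$. For stability under general analytic perturbations, see [Ka] [PSSt] in low dimensions and [DK] in the complex case.

\section{The proof of parts 1--3 of Theorems 1.2 and 1.3}

\subsection{Preliminary lemmas}

We quote three classical results.

\medskip
\noindent{\bf Van der Corput's lemma} ([S], Chapter VIII; [CaCWr]). Let $u$ be smooth and real on an interval $I$, with $|u^{(j)}|\geq A>0$ for some $j\geq1$. Then $\vol\{t\in I:|u(t)|<\epsilon\}\leq C_j(\epsilon/A)^{1/j}$. If $j\geq2$ or $u'$ is monotone, then also $|\int_Ie^{iu}b|\leq C_jA^{-1/j}(\sup_I|b|+\int_I|b'|)$ for $b\in C^1(I)$.

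\medskip
\noindent{\bf Curve selection} ([L1]; see also [L2]). Let $Z\subset\R^p$ be defined near $0$ by finitely many real analytic equations and inequalities, with $0\in\overline Z$. Then there is a curve $\gamma(\tau)$, real analytic near $\tau=0$, with $\gamma(0)=0$ and $\gamma(\tau)\in Z$ for small $\tau>0$.

\medskip
\noindent{\bf Resolution of singularities} ([H]; see [W], Theorem 2.3). Let $f\not\equiv0$ be real analytic on $B_r$ with $f(0)=0$. There are an open set $0\in W\subset B_r$, a real analytic $n$-manifold $M$, and a proper real analytic map $\pi:M\to W$ that takes $\{f\circ\pi\neq0\}$ diffeomorphically onto $W\cap\{f\neq0\}$. Each point of $M$ is the origin of a coordinate system in which $f\circ\pi$ and the Jacobian determinant of $\pi$ are monomials times nonvanishing real analytic functions.

\medskip
The first lemma is the heart of the proof.

\begin{lemma}
Let $F,s_1,\dots,s_m$ be real analytic near $0\in\R^n$ and vanish at $0$. Put $P_\eta=F+\sum_i\eta_is_i$ and $X_i=y_i\partial_{y_i}$. There is a $C$ such that for all sufficiently small $y\in\R^n$ and $\eta\in\R^m$,
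\[|F(y)|\leq C\sum_{1\leq|\alpha|\leq m+1}|X^\alpha P_\eta(y)|.\tag{2.1}\]
\end{lemma}

\begin{proof}
Suppose not. Then the origin lies in the closure of
\[\Big\{(y,\eta,\epsilon):\sum_{1\leq|\alpha|\leq m+1}(X^\alpha P_\eta(y))^2<\epsilon F(y)^2\Big\}.\]
Curve selection gives an analytic curve $(y(\tau),\eta(\tau),\epsilon(\tau))$ that starts at the origin and lies in this set for small $\tau>0$. In particular $F(y(\tau))\not\equiv0$. We show that (2.1) does hold at $y=y(\tau)$ for all small $\tau>0$ and all small $\eta$, with a constant depending only on the curve. Taking $\eta=\eta(\tau)$ then contradicts $\epsilon(\tau)\to0$.

The germs $F(y(\tau)),s_1(y(\tau)),\dots,s_m(y(\tau))$ span a space of dimension $d\leq m+1$. Gaussian elimination on Taylor series gives a basis $u_1,\dots,u_d$ with $u_1(\tau)=F(y(\tau))$ whose orders of vanishing $\kappa_1,\dots,\kappa_d$ at $\tau=0$ are distinct. These orders are positive. Write $P_\eta(y(\tau))=\sum_ic_i(\eta)u_i(\tau)$. The function $c_1$ is affine and $c_1(0)=1$, so $c_1(\eta)\geq\frac12$ for small $\eta$.

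Hold $\eta$ fixed and let $T=\tau\frac d{d\tau}$. Since $T^ju_i=(\kappa_i^j+O(\tau))u_i$,
\[T^j\big[P_\eta(y(\tau))\big]=\sum_{i=1}^d\big(\kappa_i^j+O(\tau)\big)\,c_i(\eta)u_i(\tau),\qquad1\leq j\leq d,\tag{2.2}\]
where the $O(\tau)$ terms do not depend on $\eta$. The Vandermonde matrix $(\kappa_i^j)$ is invertible. So for small $\tau$ we can solve (2.2) for $c_1u_1$ with bounded coefficients, and
\[|F(y(\tau))|\leq C\sum_{j=1}^d\big|T^j[P_\eta(y(\tau))]\big|.\tag{2.3}\]
Finally, $Ty_i=a_iy_i$ with $a_i(\tau)$ analytic at $0$ (take $a_i=0$ if $y_i(\tau)\equiv0$). Hence $T[G(y(\tau))]=\sum_ia_i(\tau)(X_iG)(y(\tau))$ for any smooth $G$. By iteration, $T^j[P_\eta(y(\tau))]$ is a combination of the $(X^\alpha P_\eta)(y(\tau))$ with $1\leq|\alpha|\leq j$, whose coefficients are bounded and independent of $\eta$. So (2.3) gives (2.1) along the curve.
\end{proof}

The other two lemmas are standard, and we prove them for completeness. The first is a special case of Gabrielov's finiteness theorem [Gab]; see also Section 2 of [G2]. The Noetherian argument for it is folklore.

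\begin{lemma}
Let $G$ be real analytic near a compact set $K\subset\R^p$, and let $v$ be a unit vector. On segments in $K$ parallel to $v$ on which $G$ is not identically zero, the number of zeros of $G$ is uniformly bounded.
\end{lemma}

\begin{proof}
The ring of convergent power series is Noetherian. So each point of $K$ is the center of a ball $B$ on which $\partial_v^\ell G=\sum_{j<\ell}b_j\partial_v^jG$ and $\sum_j|b_j|\leq A$, for some $\ell\geq1$ and $A\geq1$. Shrink $B$ to have diameter at most $\frac1{2A}$. Suppose $G$ has $\ell$ zeros on a chord $I$ of $B$ parallel to $v$. By Rolle's theorem each $\partial_v^jG$ with $j<\ell$ has a zero on $I$. Hence $S=\max_{j<\ell}\sup_I|\partial_v^jG|$ satisfies $S\leq|I|\,AS\leq S/2$, and $G$ vanishes on $I$. Now cover $K$ by finitely many such balls and use analytic continuation along the segment.
\end{proof}

\begin{lemma}
Let $Q=[0,1]^n$, let $K\subset\R^p$ be compact, let $\Phi(t,w)$ be real analytic near $Q\times K$, and let $d\geq1$. There is a $C$ such that whenever $w\in K$, $\rho>0$ and $\sum_{1\leq|\alpha|\leq d}|\partial_t^\alpha\Phi(t,w)|\geq\rho$ for all $t\in Q$, we have for all real $\lambda$ and all $b\in C^1(Q)$
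\[\Big|\int_Qe^{i\lambda\Phi(t,w)}b(t)\,dt\Big|\leq C\|b\|_{C^1(Q)}\min(1,|\lambda\rho|^{-1/d}).\]
\end{lemma}

\begin{proof}
We may assume $|\lambda\rho|\geq1$. Fix a finite set of unit vectors $v\in\R^n$ on which no nonzero homogeneous polynomial of degree at most $d$ vanishes, such as the directions of the points of $\{1,\dots,d+1\}^n$. List the derivatives $\partial_v^j\Phi$ in $t$, for these $v$ and $1\leq j\leq d$, as $\Phi_1,\dots,\Phi_L$. Since $\partial_v^j\Phi=\sum_{|\alpha|=j}\frac{j!}{\alpha!}v^\alpha\partial_t^\alpha\Phi$, equivalence of norms gives $\max_i|\Phi_i|\geq c\rho$ on $Q$. Partition $Q$ into sets $E_1,\dots,E_L$ according to the first index $i$ attaining this maximum.

Fix $i$, say $\Phi_i=\partial_v^j\Phi$, and a chord of $Q$ parallel to $v$. Apply Lemma 2.2 on $Q\times K$ to $\partial_v^2\Phi$ and to the functions $\Phi_i^2-\Phi_{i'}^2$. Apart from finitely many points, the chord meets $E_i$ in a bounded number of intervals on which $\partial_v\Phi$ is monotone, the bound being independent of $w$ and of the chord. On each of them $|\partial_v^j\Phi|\geq c\rho$. Van der Corput's lemma bounds its contribution by $C\|b\|_{C^1}|\lambda\rho|^{-1/j}\leq C\|b\|_{C^1}|\lambda\rho|^{-1/d}$. Integrate over the chords and sum over $i$.
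\end{proof}

\subsection{The proof of parts 1--3 of Theorem 1.3}

Take $x_0=0$, with $f$ and $r$ as in (1.1), and let $\theta=\frac1{n+1}$. We claim that there are a ball $U\subset B_r$ about the origin and a $\delta>0$ such that for $\psi\in C_c^\infty(U)$, $|\eta|\leq\delta$ and $\lambda\in\R$,
\[\Big|\int e^{i\lambda(f(x)+\eta\cdot x)}\psi(x)\,dx\Big|\leq C_\psi\int_{B_r}\min(1,|\lambda f(x)|^{-\theta})\,dx.\tag{2.4}\]

Let $\pi=(\pi_1,\dots,\pi_n)$ resolve $f$. In the coordinates $y$ centered at a point of $\pi^{-1}(0)$, let $J$ be the Jacobian determinant of $\pi$ and put $F=f\circ\pi$ and $P_\eta=F+\eta\cdot\pi$. The functions $F,\pi_1,\dots,\pi_n$ vanish at $y=0$, so Lemma 2.1 applies with $m=n$. Choose $a>0$ so small that $[-3a,3a]^n$ lies in the chart and (2.1) holds for $y$ in this cube and $|\eta|\leq a$. Finitely many of the cubes $V=(-a,a)^n$ cover the compact set $\pi^{-1}(0)$. Since $\pi$ is proper, they cover $\pi^{-1}(\overline U)$ for a small enough ball $U$. Let $\delta$ be the least of the corresponding numbers $a$. Substituting $x=\pi(y)$ and using a partition of unity, we write the integral in (2.4) as a finite sum of terms
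\[I=\int_Ve^{i\lambda P_\eta(y)}A(y)|J(y)|\,dy,\qquad A\in C_c^\infty(V).\]

For $t\in Q=[0,1]^n$ write $e^ty=(e^{t_1}y_1,\dots,e^{t_n}y_n)$. Note that $V\subset e^tV\subset[-3a,3a]^n$. Replacing $y$ by $e^ty$ and averaging over $t\in Q$ gives
\[I=\int_V\int_Qe^{i\lambda P_\eta(e^ty)}b_y(t)\,dt\,dy,\qquad b_y(t)=A(e^ty)\,|J(e^ty)|\,e^{t_1+\dots+t_n}.\tag{2.5}\]
Because $F$ and $J$ are monomials times nonvanishing functions, $|F(e^ty)|\geq c|F(y)|$ and $\|b_y\|_{C^1(Q)}\leq C|J(y)|$. Also $\partial_t^\alpha[P_\eta(e^ty)]=(X^\alpha P_\eta)(e^ty)$. So (2.1) says that
\[\sum_{1\leq|\alpha|\leq n+1}\big|\partial_t^\alpha[P_\eta(e^ty)]\big|\geq c|F(y)|\qquad(t\in Q).\]
Apply Lemma 2.3 to the inner integral in (2.5), with $d=n+1$ and with $w=(y,\eta)$ ranging over $\overline V\times\{|\eta|\leq\delta\}$. We get
\[|I|\leq C\int_V\min(1,|\lambda F(y)|^{-\theta})\,|J(y)|\,dy\leq C\int_{B_r}\min(1,|\lambda f(x)|^{-\theta})\,dx,\]
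since $\pi$ is injective off a null set. This proves (2.4).

Shrink $U$ so that $|\nabla f|\leq\delta/2$ on $U$, and choose $\mathcal N$ so that $\mathcal N\cap\partial D$ is the graph of $f$ over $U$. With $\xi=(\xi',\xi_{n+1})$ and $\psi(x)=\phi(x,f(x))(1+|\nabla f(x)|^2)^{1/2}$,
\[\widehat{\phi\mu}(\xi)=\int e^{-i(\xi'\cdot x+\xi_{n+1}f(x))}\psi(x)\,dx.\tag{2.6}\]
If $|\xi'|>\delta|\xi_{n+1}|$, the derivative of the phase in the direction of $\xi'$ has size at least $|\xi'|/2\geq c|\xi|$, and one integration by parts bounds (2.6) by $C|\xi|^{-1}$. Otherwise $|\xi_{n+1}|\geq c|\xi|$, and we use (2.4) with $\lambda=-\xi_{n+1}$ and $\eta=\xi'/\xi_{n+1}$. With $R=|\xi|>2$, Fubini's theorem and (1.1) give
\begin{align*}
\int_{B_r}\min(1,|Rf|^{-\theta})\,dx&=\theta R^{-\theta}\int_{1/R}^\infty\vol\{x\in B_r:|f|<\epsilon\}\,\epsilon^{-\theta-1}\,d\epsilon\\
&\leq CR^{-\theta}\Big(1+\int_{1/R}^{1/2}\epsilon^{g_{x_0}-\theta-1}|\ln\epsilon|^{k_{x_0}}\,d\epsilon\Big).\tag{2.7}
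\end{align*}
This is $O(R^{-g_{x_0}}(\ln R)^{k_{x_0}})$ if $g_{x_0}<\theta$, $O(R^{-\theta}(\ln R)^{k_{x_0}+1})$ if $g_{x_0}=\theta$, and $O(R^{-\theta})$ if $g_{x_0}>\theta$. These are parts 1--3. \qed

\subsection{The proof of parts 1--3 of Theorem 1.2}

We first check that the infimum is attained when $g\leq\frac1{n+1}$. Fix $x_0$ and $f$ as above. Along a curve from the origin on which the Hessian of $f$ vanishes, $\nabla f$ and hence $f$ vanish too. So by curve selection, every $x'$ near $0$ with vanishing Hessian has $f(x')=0$ and $\nabla f(x')=0$. At the point $x\in\partial D$ above such an $x'$, the function in (1.1) is a translate of $f$, so $g_x\geq g_{x_0}$. Where the Hessian is nonzero, Van der Corput's lemma gives $g_x\geq\frac12$. Thus $g_x\geq\min(g_{x_0},\frac12)$ near $x_0$, and by compactness $g$ is attained if $g<\frac12$. The only case left is $n=1$ and $g=\frac12$. There each $g_x$ is the reciprocal of an order of vanishing that is at least $2$, so every $g_x$ equals $\frac12$.

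Extend the outer unit normal of $\partial D$ to a smooth vector field $\nu$ on $\R^{n+1}$. The divergence theorem gives
\[\widehat{\nu_j\mu}(\xi)=-i\xi_j\widehat{\chi_D}(\xi),\qquad1\leq j\leq n+1.\tag{2.8}\]
Hence $|\xi||\widehat{\chi_D}(\xi)|\leq\sum_j|\widehat{\nu_j\mu}(\xi)|$. Cover $\partial D$ by finitely many of the neighborhoods of Theorem 1.3 and use a partition of unity. Each center $x$ has either $g_x>g$, or $g_x=g$ and $k_x\leq k$. So parts 1--3 of Theorem 1.3 give parts 1--3 of Theorem 1.2. \qed

\section{The proof of part 4 of Theorems 1.2 and 1.3}

For Theorem 1.3 we use the familiar passage from oscillatory to sublevel set estimates (compare [CaCWr]). Suppose $\widehat{\phi\mu}(\xi)=O(|\xi|^{-h})$ with $h>g_{x_0}$. We may assume $h<1$. Since $\widehat{\phi\mu}$ is bounded, the estimate holds for all $\xi\neq0$. By (2.6) and the formula for the Fourier transform of a Gaussian,
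\[\int e^{-R^2f(x)^2/2}\psi(x)\,dx=\frac1{\sqrt{2\pi}}\int_\R e^{-\tau^2/2}\,\widehat{\phi\mu}(0,R\tau)\,d\tau\leq CR^{-h}.\]
Now $\psi\geq0$ and $\psi(0)>0$, so for a small $r$ the left side is at least $c\vol\{x\in B_r:|f(x)|<1/R\}$. As $R\to\infty$ this contradicts (1.1).

For Theorem 1.2, suppose $g<1$ and $\widehat{\chi_D}(\xi)=O(|\xi|^{-1-h})$ with $h>g$. Choose $x_0$ with $g_{x_0}<\min(h,1)$, and $\phi$ as in part 4 of Theorem 1.3. By (2.8), $\widehat{\nu_j\mu}(\xi)=O((1+|\xi|)^{-h})$. Convolution with a Schwartz function preserves this bound, and $\phi\mu=\sum_j(\phi\nu_j)\,\nu_j\mu$. So $\widehat{\phi\mu}(\xi)=O(|\xi|^{-h})$, which we have just ruled out. \qed

\section{The proof of Theorems 1.1 and 1.4}

\subsection{The proof of Theorem 1.1}

This is the classical smoothing argument (see [ShS], Chapter 8). Suppose $\widehat{\chi_D}(\xi)=O(|\xi|^{-1-\alpha})$ with $0<\alpha<1$. Let $\beta\geq0$ be smooth, of integral $1$ and supported in the unit ball. Put $\beta_\epsilon(x)=\epsilon^{-n-1}\beta(x/\epsilon)$ and $N_\epsilon(s)=\sum_{z\in\mathbb Z^{n+1}}(\chi_{sD}*\beta_\epsilon)(z)$. The function $|x|/H(x/|x|)$ is Lipschitz, with constant $L$ say, so $N_\epsilon(s-L\epsilon)\leq N(s)\leq N_\epsilon(s+L\epsilon)$. For large $s$ and $0<\epsilon<1$, Poisson summation gives
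\[|N_\epsilon(s)-s^{n+1}\vol(D)|\leq Cs^{n-\alpha}\sum_{z\neq0}|z|^{-1-\alpha}(1+\epsilon|z|)^{-n-1}\leq Cs^{n-\alpha}\epsilon^{\alpha-n}.\]
The discrepancy is therefore $O(s^n\epsilon+s^{n-\alpha}\epsilon^{\alpha-n})$, which is $O(s^{n-\frac\alpha{n+1-\alpha}})$ for $\epsilon=s^{-\frac\alpha{n+1-\alpha}}$. By Theorem 1.2 we may take $\alpha=g$, any $\alpha<g$, and $\alpha=\frac1{n+1}$ in parts 1, 2 and 3 respectively. \qed

\subsection{The proof of Theorem 1.4}

We may assume $m\geq1$. The matrix $(\kappa_i^j)$ in (2.2) is also invertible when $j$ runs from $0$ to $d-1$. So the proof of Lemma 2.1, with this range of $j$, gives
\[|F(y)|\leq C\sum_{0\leq|\alpha|\leq m}|X^\alpha P_\eta(y)|.\tag{4.1}\]
Next, in the setting of Lemma 2.3, the hypothesis $\sum_{0\leq|\alpha|\leq m}|\partial_t^\alpha\Phi|\geq\rho$ on $Q$ implies
\[\vol\{t\in Q:|\Phi(t,w)|<\epsilon\}\leq C\min(1,(\epsilon/\rho)^{1/m}).\tag{4.2}\]
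To see this, take $d=m$ in that proof and add $\Phi$ itself to the list $\Phi_1,\dots,\Phi_L$. We may assume $\epsilon<c\rho$, so the set where $\Phi$ attains the maximum contributes nothing. On the other sets $E_i$, use the sublevel set form of Van der Corput's lemma.

Now resolve $q$, put $F=q\circ\pi$ and $P_\eta=F+\eta\cdot(s\circ\pi)$, and choose the cubes $V$, the ball $U=B_{r_1}$ and $\delta$ as in Section 2.2, with (4.1) in place of (2.1). Averaging as in (2.5) and applying (4.2) with $\rho=c|F(y)|$, we obtain
\begin{align*}
\vol\{x\in U:|q+\eta\cdot s|<\epsilon\}&\leq C\sum_V\int_V\vol\{t\in Q:|P_\eta(e^ty)|<\epsilon\}\,|J(y)|\,dy\\
&\leq C\int_{B_r}\min(1,|q(x)/\epsilon|^{-1/m})\,dx.
\end{align*}
The computation (2.7), with $R=1/\epsilon$ and $\theta=1/m>h$, bounds this by $C\epsilon^h|\ln\epsilon|^l$. The last assertion of the theorem follows by integrating the distribution function. \qed

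\section{References}

\setlength{\parskip}{0.3em}

\noindent [AGuV] V. Arnold, S. Gusein-Zade, A. Varchenko, {\it Singularities of differentiable maps, Volume II}, Birkh\"auser, 1988.

\noindent [BaGuZhZo] S. Basu, S. Guo, R. Zhang, P. Zorin-Kranich, {\it A stationary set method for estimating oscillatory integrals}, J. Eur. Math. Soc. {\bf 28} (2026), 2067--2100.

\noindent [BoL] J. Bochnak, S. \L ojasiewicz, {\it A converse of the Kuiper--Kuo theorem}, Proceedings of Liverpool Singularities Symposium I, Lecture Notes in Math. {\bf 192}, Springer, 1971, 254--261.

\noindent [BrNaW] J. Bruna, A. Nagel, S. Wainger, {\it Convex hypersurfaces and Fourier transforms}, Ann. of Math. (2) {\bf 127} (1988), 333--365.

\noindent [CaCWr] A. Carbery, M. Christ, J. Wright, {\it Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. {\bf 12} (1999), 981--1015.

\noindent [DK] J.-P. Demailly, J. Koll\'ar, {\it Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 34} (2001), 525--556.

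\noindent [Gab] A. Gabrielov, {\it Projections of semianalytic sets}, Funkcional. Anal. i Prilo\v zen. {\bf 2} (1968), no. 4, 18--30.

\noindent [Gaf] T. Gaffney, {\it Integral closure of modules and Whitney equisingularity}, Invent. Math. {\bf 107} (1992), 301--322.

\noindent [G1] M. Greenblatt, {\it Fourier transforms of indicator functions, lattice point discrepancy, and the stability of integrals}, arXiv:1810.10507.

\noindent [G2] M. Greenblatt, {\it A method for bounding oscillatory integrals in terms of non-oscillatory integrals}, arXiv:2210.09093.

\noindent [G3] M. Greenblatt, {\it Convexity, Fourier transforms, and lattice point discrepancy}, arXiv:2402.16636.

\noindent [G4] M. Greenblatt, {\it Fourier decay and $L^p$ Sobolev smoothing for weighted hypersurface measures in $\R^3$}, arXiv:2606.30446.

\noindent [H] H. Hironaka, {\it Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. (2) {\bf 79} (1964), 109--326.

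\noindent [Hl] E. Hlawka, {\it \"Uber Integrale auf konvexen K\"orpern I}, Monatsh. Math. {\bf 54} (1950), 1--36.

\noindent [Ka] V. N. Karpushkin, {\it A theorem concerning uniform estimates of oscillatory integrals when the phase is a function of two variables}, J. Soviet Math. {\bf 35} (1986), 2809--2826.

\noindent [LeT] M. Lejeune-Jalabert, B. Teissier, {\it Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e}, Ann. Fac. Sci. Toulouse Math. (6) {\bf 17} (2008), 781--859.

\noindent [L1] S. \L ojasiewicz, {\it Ensembles semi-analytiques}, IH\'ES, Bures-sur-Yvette, 1965.

\noindent [L2] S. \L ojasiewicz, {\it Sur la g\'eom\'etrie semi- et sous-analytique}, Ann. Inst. Fourier {\bf 43} (1993), 1575--1595.

\noindent [PSSt] D. H. Phong, E. M. Stein, J. Sturm, {\it On the growth and stability of real-analytic functions}, Amer. J. Math. {\bf 121} (1999), 519--554.

\noindent [R] B. Randol, {\it On the asymptotic behavior of the Fourier transform of the indicator function of a convex set}, Trans. Amer. Math. Soc. {\bf 139} (1969), 279--285.

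\noindent [S] E. M. Stein, {\it Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\noindent [ShS] R. Shakarchi, E. M. Stein, {\it Functional analysis: introduction to further topics in analysis}, Princeton University Press, 2011.

\noindent [Sv] I. Svensson, {\it Estimates for the Fourier transform of the characteristic function of a convex set}, Ark. Mat. {\bf 9} (1971), 11--22.

\noindent [W] S. Watanabe, {\it Algebraic geometry and statistical learning theory}, Cambridge University Press, 2009.

\end{document}
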